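\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\Sg{\mathbb{S}}
\def\bH{\mathbf{H}}
\def\bL{\mathbf{L}}
\def\bS{\mathbf{S}}
\def\bK{\mathbf{K}}
\def\bC{\mathbf{C}}
\def\bD{\mathbf{D}}
\def\Ind{\mathrm{Ind}}
\def\Kalg{K^{\mathrm{alg}}}
\def\half{[\tfrac12]}

\title{Halving the map from the topological surgery exact sequence to analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the natural transformation from the surgery exact sequence of a closed oriented topological manifold to the analytic surgery sequence of Higson and Roe is twice another one. This holds integrally and for all fundamental groups: in every dimension $n\geq5$ for the simple structure group, and in odd dimensions for the $h$-cobordism structure group. The number $2$ cannot be replaced by $4$.

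The new transformation comes from a map of spectra and lifts to real K-theory. In every dimension $n\geq10$ the resulting invariants detect homotopy equivalences whose previously defined higher rho classes vanish. We also identify the analytic structure group with the reduced K-theory of the C*-algebra of a finitely presented group. This turns the rho class into a primary index and characterizes it uniquely.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected oriented topological manifold of dimension $n\geq5$, with fundamental group $\Gamma$ and universal covering $\widetilde M$. Throughout, $k_r$ is $2$ for $r$ odd and $1$ for $r$ even.

Higson and Roe \cite{HR} mapped the surgery exact sequence of a smooth manifold to their analytic surgery sequence after inverting $2$. Piazza and Schick \cite{PS} gave an index-theoretic construction, which Zenobi \cite{Z} carried over to topological manifolds. His diagram is one of sets, and it requires inverting $2$ when $n$ is even. Weinberger, Xie and Yu \cite{WXY} removed both restrictions (see also \cite{JL}) and obtained a commutative diagram of abelian groups
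\begin{equation}\label{old}
\vcenter{\xymatrix{
L^h_{n+1}(\ZZ\Gamma)\ar[r]\ar[d]^{\Ind_\Gamma}&\mathcal S^h(M)\ar[r]\ar[d]^{\varrho}&\mathcal N(M)\ar[r]\ar[d]^{k_n\beta}&L^h_n(\ZZ\Gamma)\ar[d]^{k_n\Ind_\Gamma}\\
K_{n+1}(C^*_r\Gamma)\ar[r]&K_{n+1}(D^*(\widetilde M)^\Gamma)\ar[r]&K_n(M)\ar[r]&K_n(C^*_r\Gamma).}}
\end{equation}
Here $\Ind_\Gamma$ is the C*-algebraic signature. The map $\beta$ is the difference of the K-homology classes of the signature operators, the odd operator being that of Atiyah, Patodi and Singer. For $n$ odd, \cite{WXY} also constructs a class whose double is $\varrho$, but it is the double that enters the first square. For $n$ even their class is $\varrho$ itself.

In this paper we show that \emph{the whole of diagram \eqref{old} is twice a natural commutative diagram of abelian groups} (Theorem \ref{main}). This holds for $n$ odd as it stands, and for every $n$ once we restrict to the simple surgery sequence. The target groups are unchanged and no prime is inverted. On the simple structure group, the half of $\varrho$ lifts further to real K-theory.

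The gain is strict and the constant is optimal. For every $n\geq10$ there is a homotopy equivalence of $n$-manifolds which the rho classes of \cite{HR,PS,Z,WXY} do not detect and ours do (Proposition \ref{new}). On the other hand, $\varrho$ is in general not divisible by $4$, either on $\mathcal S^h(M)$ for $n$ odd or on $\mathcal S^s(M)$ for $n$ even (Proposition \ref{sharp}). We do not settle the two remaining cases:
\begin{itemize}
\item is $\varrho$ always divisible by $2$ on $\mathcal S^h(M)$ for $n$ even, and by $4$ on $\mathcal S^s(M)$ for $n$ odd?
\end{itemize}

Two pieces of this divisibility were known. Rosenberg and Weinberger \cite{RW} proved that the class of the signature operator is a homotopy invariant modulo $8$. For finite groups, the divisibility of the multisignature is classical \cite[Section 13A]{Wall}. Our task is to halve $\Ind_\Gamma$ and $\varrho$ for all groups, naturally and compatibly.

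The proof has two parts. The first rests on the description of the L-theory of C*-algebras by Land, Nikolaus and Schlichting \cite{LN,LNS}. There is no nonzero map of spectra $L(\CC)\to KU$ \cite[Theorem E]{LN}. We use instead a tower of spectra, all with the homotopy groups of K-theory, and lift the simple L-theory of a group ring two steps up this tower.

In the second part we express the analytic structure group through group C*-algebras, by means of Leary's version \cite{Le} of the Kan--Thurston theorem \cite{KT}. Applying that theorem to assembly maps is an idea of Block \cite{Bl}, extended in \cite{Le}. Our amalgamated product is modelled on those of \cite{BDH}, and acyclic groups were used to study the $L^2$-rho invariant in \cite{CW}. We find that $\varrho$ is determined by the signature over one auxiliary group. This is how we identify our construction with \eqref{old}.

\section{L-theory of C*-algebras and the half signature}

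Spectra and natural transformations are understood in the $\infty$-categorical sense. We write $E_{\geq j}$ and $E_{<j}$ for the Postnikov truncations of $E$.

For a real or complex C*-algebra $A$, let $K(A)$ be its topological K-theory spectrum, which is a $KO$-module. Let $k(A)=K(A)_{\geq0}$, and let $L(A)$ be its projective L-theory spectrum. For a ring with involution $R$, let $\bL^p(R)$ be its projective quadratic L-theory, and let $\Kalg(R)$ be its connective algebraic K-theory with the duality involution. Weiss and Williams defined a natural map $\Xi\colon\bL^p(R)\to\Kalg(R)^{tC_2}$ to the Tate construction \cite{WW1,CDH}. For a unital C*-algebra, symmetrization identifies $\bL^p(A)$ with $L(A)$.

\begin{theorem}[{\cite{LN}, \cite[Theorems A--C]{LNS}}]\label{lns}
The functor $L$ is KK-invariant, and there is a lax symmetric monoidal transformation $\tau\colon k\to L$. The following hold.
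\begin{enumerate}
\item[(a)] $\tau$ induces equivalences $k(A)\otimes_{ko}L(\RR)\simeq L(A)$ and $KO\half\simeq L(\RR)\half$.
\item[(b)] $\pi_*L(\CC)=\ZZ[b^{\pm1}]$ with $|b|=2$, and $\tau$ sends the Bott element $u\in\pi_2ku$ to $2b$.
\item[(c)] The map $\xi\colon L(A)\to k(A)^{tC_2}$ induced by $\Xi$ and $\Kalg(A)\to k(A)$ is a $2$-adic equivalence.
\item[(d)] The groups $L_0(A),\dots,L_3(A)$ are naturally isomorphic to $K_0(A)$, $K_1(A)/\eta K_0(A)$, $\ker(\eta\colon K_6(A)\to K_7(A))$ and $K_7(A)$, where $\eta$ generates $\pi_1KO$.
\end{enumerate}
\end{theorem}

\subsection{A tower over L-theory}

\begin{definition}
For a $KO$-module $E$ and $j\in\ZZ$, put $\Phi_jE=E_{\geq j}\otimes_{ko}L(\RR)$.
\end{definition}

There are natural maps $\Phi_{j+1}E\to\Phi_jE$, and $\Phi_j\Sigma E=\Sigma\Phi_{j-1}E$. By (a) we have $\Phi_0K(A)=L(A)$ and $(\Phi_jE)\half=E\half$.

\begin{lemma}\label{theta}
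For $KU$-modules $E$ there are natural isomorphisms $\theta^j\colon\pi_m\Phi_jE\to\pi_mE$, compatible with suspension. Under them, the map $\pi_m\Phi_{j+1}E\to\pi_m\Phi_jE$ is multiplication by $k_{m-j-1}$.
\end{lemma}

\begin{proof}
By (a), $\Phi_jE=E_{\geq j}\otimes_{ku}L(\CC)$. Free resolutions of $\pi_jE$ and $\pi_{j+1}E$ give an equivalence of $KU$-modules
\[
E\simeq\bigvee_{i=j,j+1}\Sigma^iKU\wedge M_i,
\]
where $M_i$ is the Moore spectrum of $\pi_iE$. Replacing $KU$ here by $ku$ gives $E_{\geq j}$, and replacing it by $L(\CC)$ gives $\Phi_jE$. Hence the natural map $\tau\colon\pi_iE\to\pi_i\Phi_jE$ is bijective for $i=j,j+1$. For $x$ of one of these two degrees and $r\in\ZZ$, set $\theta^j(b^r\tau(x))=u^rx$.

By periodicity it suffices to check the last assertion for $m=j+1$ and $m=j+2$. In the first case it holds by definition. In the second, write $x\in\pi_{j+2}E$ as $uy$. The image of $\tau(x)$ in $\pi_{j+2}\Phi_jE$ is $2b\tau(y)$, which $\theta^j$ sends to $2x$.
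\end{proof}

\begin{remark}\label{signs}
For complex $A$, the map $\theta^0\colon L_m(A)\to K_m(A)$ is the usual signature \cite[Part I]{HR}, up to a sign depending only on $m$. Indeed, by the Yoneda lemma in the KK-category, every natural homomorphism $L_m\to K_m$ is an integer multiple of $\theta^0$. The usual signature takes a generator as its value on the rank one forms over $\CC$, and on their products with the circle over $C^*_r\ZZ$. So the integer is $\pm1$.

All comparisons with the literature are meant up to such universal signs. Since $\tau$ is multiplicative, $\theta^0$ preserves products in which one factor has even degree.
\end{remark}

\begin{lemma}\label{fibre}
For $j\geq0$ and $A$ separable there is a fibre sequence
\[
\Phi_jK(A)\longrightarrow L(A)\longrightarrow(k(A)_{<j})^{tC_2},
\]
natural in $A$ and $j$, whose second map is induced by $\xi$.
\end{lemma}

\begin{proof}
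The functors $L$ and $k$, the latter with its involution, factor through the stable $\infty$-category KK, and so does $\xi$. Any functor $F$ from KK to spectra with $F(0)=0$ comes with natural maps $\Sigma^jF(\Omega^jA)\to F(A)$. For $F=k$ this is $k(A)_{\geq j}\to k(A)$. For $F=L$ it is $\Phi_jK(A)\to\Phi_0K(A)$, by (a). So $\xi$ yields a natural commutative square
\[
\xymatrix{\Phi_jK(A)\ar[r]\ar[d]&L(A)\ar[d]\\
(k(A)_{\geq j})^{tC_2}\ar[r]&k(A)^{tC_2}.}
\]
By (c), applied to $\Omega^jA$ and to $A$, the vertical arrows are equivalences modulo $2$.

The horizontal cofibres are $k(A)_{<j}\otimes_{ko}L(\RR)$ and $(k(A)_{<j})^{tC_2}$. Both vanish after inverting $2$. For the first, the Bott element of $ko$ is invertible in $L(\RR)\half$, while $k(A)_{<j}$ is bounded. The second is a finite extension of Tate constructions of Eilenberg--MacLane spectra. Thus the map between the cofibres is an equivalence both modulo $2$ and after inverting $2$, hence an equivalence.
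\end{proof}

\subsection{Group rings}

Put $\epsilon(2)=s$, and $\epsilon(j)=h$ for $j\leq1$. For $j=1,2$ let
\[
Q_j(\Gamma)=(B\Gamma_+\wedge\Kalg(\ZZ))_{<j}.
\]
The equivariant assembly map $Q_j(\Gamma)\to\Kalg(\ZZ\Gamma)_{<j}$ induces the inclusion $\ZZ\subset K_0(\ZZ\Gamma)$ and, for $j=2$, the inclusion $\{\pm1\}\times\Gamma^{ab}\subset\Kalg_1(\ZZ\Gamma)$. The free and simple L-spectra are the pullbacks
\begin{equation}\label{roth}
\vcenter{\xymatrix{\bL^{\epsilon(j)}(\ZZ\Gamma)\ar[r]\ar[d]&Q_j(\Gamma)^{tC_2}\ar[d]\\
\bL^p(\ZZ\Gamma)\ar[r]^-\Xi&(\Kalg(\ZZ\Gamma)_{<j})^{tC_2}.}}
\end{equation}
This is the spectrum-level form of the Rothenberg sequences \cite{WW1}. For the trivial group all decorations agree, and we write $\bL$ for this spectrum.

For $j\leq2$ let $\bL_j(\Gamma)$ be the fibre of the augmentation $\bL^{\epsilon(j)}(\ZZ\Gamma)\to\bL$. Then $\bL^{\epsilon(j)}(\ZZ\Gamma)=\bL\vee\bL_j(\Gamma)$. Let $\FF$ be $\RR$ or $\CC$.

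\begin{proposition}\label{lift}
For $j\leq2$ there are maps
\[
\lambda_j\colon\bL_j(\Gamma)\to\Phi_jK(C^*_r(\Gamma;\FF)),
\]
natural for injective homomorphisms of countable groups. They are compatible with lowering $j$ and with complexification, and $\lambda_0$ is induced by $\ZZ\Gamma\subset C^*_r(\Gamma;\FF)$.
\end{proposition}

\begin{proof}
It suffices to treat $\FF=\RR$ and $j=1,2$, and to define the other maps by composition. Put $A=C^*_r(\Gamma;\RR)$. By Lemma \ref{fibre} we need a natural null-homotopy of
\[
\bL_j(\Gamma)\to L(A)\to(k(A)_{<j})^{tC_2}.
\]
By \eqref{roth} and the naturality of $\Xi$, this map factors through $Q_j(\Gamma)^{tC_2}$. So it is enough to give a natural null-homotopy of $\bL_j(\Gamma)\to Q_j(\Gamma)^{tC_2}$.

Let $I$ be the augmentation ideal, and let $R_\Gamma=\ZZ\Gamma/I^2=\ZZ\oplus\Gamma^{ab}$. This is a commutative ring with involution and a split square-zero extension of $\ZZ$. Therefore $K_0(R_\Gamma)=\ZZ$ and $\Kalg_1(R_\Gamma)=R_\Gamma^\times=\{\pm1\}\times\Gamma^{ab}$. It follows that $Q_j(\Gamma)\to\Kalg(R_\Gamma)_{<j}$ is an equivalence, and we have a commutative square
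\[
\xymatrix{\bL^{\epsilon(j)}(\ZZ\Gamma)\ar[r]\ar[d]&Q_j(\Gamma)^{tC_2}\ar[d]^\simeq\\
\bL^p(R_\Gamma)\ar[r]^-\Xi&(\Kalg(R_\Gamma)_{<j})^{tC_2}.}
\]
Thus the map in question factors through the fibre of $\bL^p(R_\Gamma)\to\bL^p(\ZZ)$. That fibre is zero, because quadratic L-theory is unchanged on dividing by a nilpotent invariant ideal \cite{Wall3}. Every diagram used is functorial in $\Gamma$ and in $j$.
\end{proof}

\begin{definition}\label{ind}
For $j\leq2$ define $\Ind^{(j)}_\Gamma\colon L_m^{\epsilon(j)}(\ZZ\Gamma)\to K_m(C^*_r\Gamma)$ as follows. On $\pi_m\bL_j(\Gamma)$ it is $\theta^j\lambda_j$. On the summand $L_m(\ZZ)$ it takes values in $K_m(\CC)$, and it is determined by requiring that $\Ind^{(0)}_\Gamma$ be the signature $\Ind_\Gamma$ and that
\begin{equation}\label{step}
\Ind^{(j)}_\Gamma=k_{m-j-1}\,\Ind^{(j+1)}_\Gamma .
\end{equation}
\end{definition}

This is possible because the signature maps $L_m(\ZZ)$ into $8K_m(\CC)$. By Lemma \ref{theta}, \eqref{step} holds on both summands. Here and below we omit the forgetful map from simple to free decorations. In particular $\Ind_\Gamma=2\,\Ind^{(2)}_\Gamma$ on $L^s_m(\ZZ\Gamma)$ for all $m$.

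\section{The analytic structure group and acyclic complexes}

We refer to \cite{HR,HRbook} for the coarse algebras, and only fix a functorial model. Let $\mathcal C$ be the category of pointed connected compact ANRs $X$, each with a countable dense subset $Z_X$ containing the base point. Its morphisms are the embeddings which preserve these data and are injective on $\pi_1$.

Write $\Gamma=\pi_1X$, and let $\widetilde Z_X$ be the preimage of $Z_X$ in $\widetilde X$. We form $C^*(\widetilde X)^\Gamma\subset D^*(\widetilde X)^\Gamma$ on the $\FF$-Hilbert space $\ell^2(\widetilde Z_X)\otimes\ell^2(\mathbb N)$. For a morphism $X\to Y$, the preimage of $X$ in $\widetilde Y$ is a disjoint union of translates of $\widetilde X$. Summing the translates of an operator and extending by zero makes both algebras functors on $\mathcal C$.

The orbit of the base point and the first basis vector of $\ell^2(\mathbb N)$ give a natural embedding $C^*_r(\Gamma;\FF)\to C^*(\widetilde X)^\Gamma$ onto a full corner. So we have a natural cofibre sequence of $KO$-modules
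\[
\bK(X)\longrightarrow\bC(X)\longrightarrow\bD(X),
\]
where
\begin{gather*}
\bK(X)=\Omega K\bigl(D^*(\widetilde X)^\Gamma/C^*(\widetilde X)^\Gamma\bigr),\qquad \bD(X)=K(D^*(\widetilde X)^\Gamma),\\
\bC(X)=K(C^*(\widetilde X)^\Gamma)\simeq K(C^*_r(\Gamma;\FF)).
\end{gather*}
By Paschke duality $\bK$ is K-homology, and the first map is the assembly map $\mu$ \cite{Roe}. For $\FF=\CC$ the homotopy sequence is the analytic surgery sequence
\begin{equation}\label{ases}
K_m(X)\xrightarrow{\mu}K_m(C^*_r\Gamma)\xrightarrow{i_*}K_m(D^*(\widetilde X)^\Gamma)\xrightarrow{\delta}K_{m-1}(X).
\end{equation}
We add a subscript $\RR$ when we need to specify the real version. Complexification is $-\otimes_{KO}KU$. It detects equivalences, since $KU$ is the cofibre of the nilpotent element $\eta$.

\begin{theorem}[{\cite[Theorem A]{Le}}]\label{leary}
To a finite simplicial complex $X$ one can associate a finite locally CAT(0) cubical complex $T_X$ and a homology isomorphism $t\colon T_X\to X$, functorially for simplicial inclusions. An inclusion $X\subset Y$ embeds $T_X$ as a totally geodesic subcomplex of $T_Y$, injectively on fundamental groups. A vertex goes to a point.
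\end{theorem}

Let $X$ be a pointed connected finite simplicial complex, and let $CX$ be the cone on it. Put
\[
T=T_X,\qquad U=T_{CX},\qquad P=X\times U,\qquad W=P\cup_TU.
\]
Here $T\subset U$ is given by Theorem \ref{leary}, and $T\to P$ is $y\mapsto(t(y),y)$. We embed $X$ in $P$ using the base point of $U$.

With $G=\pi_1T$ and $\Lambda=\pi_1U$, the homomorphisms $G\to\Lambda$ and $G\to\Gamma\times\Lambda$ are injective, and
\[
\Pi:=\pi_1W=(\Gamma\times\Lambda)*_G\Lambda .
\]
Thus $X\to P$ and the square formed by $T,U,P,W$ lie in $\mathcal C$. As dense subsets we take the rational points of $T$ and $U$, the union of $t(Z_T)$ with the rational points of $X$, and the products and unions of these. The diagram $X\to P\leftarrow T$ is then a functor of $X$ for $\pi_1$-injective simplicial inclusions.

The complex $U$ is acyclic, so $X\to P$ and $T\to P$ are homology isomorphisms. By excision so is $U\to W$. Hence $W$ is acyclic.

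\begin{proposition}\label{hull}
Over either field, the following maps are equivalences:
\begin{enumerate}
\item[(a)] $\bK(X)\to\bK(P)$, $\bK(T)\to\bK(P)$ and $\bK(U)\to\bK(W)$;
\item[(b)] $\bK(T)\to\bC(T)$ and $\bK(U)\to\bC(U)$;
\item[(c)] $\bC(X)\to\bC(P)$;
\item[(d)] $\bD(X)\to\bD(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $\FF=\CC$. The maps in (a) are induced by homology isomorphisms.

The groups $G$ and $\Lambda$ act properly on CAT(0) cubical complexes, so they have the Haagerup property \cite{NR}. They therefore satisfy the Baum--Connes conjecture with coefficients \cite{HK}. They are torsion-free with classifying spaces $T$ and $U$, and this gives (b).

For (c), take coefficients in $C^*_r\Gamma$ with the trivial action of $\Lambda$. This identifies $K_*(C^*_r(\Gamma\times\Lambda))$ with $KK_*(C(U),C^*_r\Gamma)$. The map in (c) becomes the one induced by the base point of $U$, which is bijective because $U$ is acyclic.

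By (a) and (c), $\bD(X)\to\bD(P)$ is an equivalence. Now apply the three functors to the square $T,U,P,W$. For $\bK$ we get a pushout, since two parallel arrows are equivalences.

For $\bC$ we also get a pushout, by Pimsner's theorem \cite{Pi} in the form proved in \cite[Sections 3 and 4]{FG}. That result concerns separable unital algebras $B\subset A_1,A_2$ with faithful conditional expectations. It says that the canonical map from the mapping cone of $B\to A_1\oplus A_2$ to the suspension of the reduced amalgamated free product is a KK-equivalence.

So the square for $\bD$ is a pushout. By (b), $\bD(T)=\bD(U)=0$, and hence $\bD(P)\to\bD(W)$ is an equivalence.
\end{proof}

\begin{corollary}\label{primary}
The inclusion $X\to W$ induces an isomorphism
\[
K_m(D^*(\widetilde X)^\Gamma)\cong K_m(D^*(\widetilde W)^\Pi)=K_m(C^*_r\Pi)/K_m(\CC).
\]
\end{corollary}

\begin{proof}
Use (d) and the sequence \eqref{ases} for $W$. We have $K_*(W)=K_*(\CC)$, and this group injects into $K_*(C^*_r\Pi)$ because of the trace.
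\end{proof}

\section{The $\varrho$ classes}

Put $\bH(X)=X\wedge\bL$. Let $\alpha\colon\bH(X)\to\bL_j(\pi_1X)$ be the reduced assembly map, which is natural in $X$ \cite{WW2}, and let $\bS_j(X)$ be its cofibre. Write $\Sg^{\epsilon(j)}_m(X)=\pi_m\bS_j(X)$. Adding the summand $\bL$ to the source and target of $\alpha$ gives Ranicki's periodic algebraic surgery sequence
\begin{equation}\label{alg}
H_m(X;\bL)\xrightarrow{\alpha}L^\epsilon_m(\ZZ\Gamma)\xrightarrow{\partial}\Sg^\epsilon_m(X)\xrightarrow{\nu}H_{m-1}(X;\bL).
\end{equation}

\subsection{The map of spectra}

\begin{theorem}\label{spectra}
Let $j\leq2$, and let $X$ be a pointed connected finite simplicial complex. Over either field there is a commutative diagram of spectra
\[
\xymatrix{
\bH(X)\ar[r]\ar[d]^{B_j}&\bL_j(\Gamma)\ar[r]\ar[d]^{\lambda_j}&\bS_j(X)\ar[r]\ar[d]^{R_j}&\Sigma\bH(X)\ar[d]^{\Sigma B_{j-1}}\\
\Phi_j\bK(X)\ar[r]&\Phi_j\bC(X)\ar[r]&\Phi_j\bD(X)\ar[r]&\Phi_j\Sigma\bK(X).}
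\]
It is natural for $\pi_1$-injective simplicial inclusions, and compatible with lowering $j$ and with complexification.
\end{theorem}

\begin{proof}
Write $\bL_j(Y)$ for $\bL_j(\pi_1Y)$. Consider the following chain of maps in the category of arrows of spectra:
\begin{align*}
[\bH(X)\to\bL_j(X)]&\longrightarrow[\bH(P)\to\bL_j(P)]\\
&\xleftarrow{\ \simeq\ }[\bH(T)\to\bL_j(P)]\\
&\longrightarrow[\Phi_j\bC(T)\to\Phi_j\bC(P)]\\
&\xleftarrow{\ \simeq\ }[\Phi_j\bK(T)\to\Phi_j\bC(P)]\\
&\xrightarrow{\ \simeq\ }[\Phi_j\bK(P)\to\Phi_j\bC(P)]\\
&\xleftarrow{\ \simeq\ }[\Phi_j\bK(X)\to\Phi_j\bC(X)].
\end{align*}
The third map has components $\lambda_j\alpha$ and $\lambda_j$. The others are induced by the inclusions and by $\mu$. The second is an equivalence because $T\to P$ is a homology isomorphism, and the last three are equivalences by Proposition \ref{hull}. The composite is the left square of the theorem. Its right component is $\lambda_j$, by naturality for $\Gamma\subset\Gamma\times\Lambda$. We call its left component $B_j$.

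Let $E$ be the cofibre of $\bK(X)_{\geq j}\to\bC(X)_{\geq j}$. Taking cofibres in the left square gives a map $\bS_j(X)\to E\otimes_{ko}L(\RR)$. Since $E=E_{\geq j}$, the map $E\to\bD(X)$ factors canonically through $\bD(X)_{\geq j}$. This defines $R_j$ and makes the middle square commute.

Finally, consider the two composites
\[
E\to\bD(X)_{\geq j}\to(\Sigma\bK(X))_{\geq j},\qquad
E\to\Sigma(\bK(X)_{\geq j})\to(\Sigma\bK(X))_{\geq j}.
\]
They lift the same map $E\to\Sigma\bK(X)$, so they agree canonically. Tensoring with $L(\RR)$ gives the right square. Each step is functorial in $X$, in $j$ and in the field.
\end{proof}

\begin{definition}
For $j\leq2$ and $\FF=\CC$ put
\begin{align*}
\varrho^{(j)}=\theta^jR_j&\colon\Sg_m^{\epsilon(j)}(X)\to K_m(D^*(\widetilde X)^\Gamma),\\
\beta^{(j)}=t_*\,\mu_T^{-1}\,\Ind_G^{(j)}\,\alpha_T\,t_*^{-1}&\colon H_m(X;\bL)\to K_m(X).
\end{align*}
For $\FF=\RR$, let $\varrho_\RR\colon\Sg^s_m(X)\to\pi_m\Phi_2\bD_\RR(X)$ be the map induced by $R_2$.
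\end{definition}

The projection $P\to X$ restricts to $t$ on $T$ and to the identity on $X$. So $\beta^{(j)}=\theta^jB_j$ on reduced homology, while on $L_m(\ZZ)$ the map $\beta^{(j)}$ is that of Definition \ref{ind}. Theorem \ref{spectra} now gives
\begin{equation}\label{squares}
\varrho^{(j)}\partial=i_*\Ind_\Gamma^{(j)},\qquad
\delta\varrho^{(j)}=\beta^{(j-1)}\nu,\qquad
\mu\beta^{(j)}=\Ind^{(j)}_\Gamma\alpha.
\end{equation}
The summand $L_m(\ZZ)$ causes no difficulty. On it both sides of the first identity vanish and the third holds by definition, and $\nu$ takes values in reduced homology. By Lemma \ref{theta}, in degree $m$ we also have
\begin{equation}\label{step2}
\varrho^{(j)}=k_{m-j-1}\,\varrho^{(j+1)},\qquad\beta^{(j)}=k_{m-j-1}\,\beta^{(j+1)}.
\end{equation}

By simplicial approximation and the mapping cylinder, a map of finite complexes is homotopic to a simplicial inclusion followed by the inverse of a simplicial inclusion which is a homotopy equivalence. All the groups above are homotopy functors. Hence $\varrho^{(j)}$ and $\varrho_\RR$ do not depend on the triangulation and are natural for all $\pi_1$-injective maps. In particular they are defined for closed topological manifolds and for $W$, which have finite homotopy types. By its formula and Theorem \ref{leary}, $\beta^{(j)}$ is natural for all maps.

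\subsection{Uniqueness and comparison}

\begin{proposition}\label{unique}
Fix $m$ and $j\leq2$. Let $\rho\colon\Sg_m^{\epsilon(j)}(X)\to K_m(D^*(\widetilde X)^\Gamma)$ be maps of sets, defined for all connected finite complexes and natural for $\pi_1$-injective maps. If $\rho\,\partial=i_*\Ind_\Gamma^{(j)}$, then $\rho=\varrho^{(j)}$.
\end{proposition}

\begin{proof}
Since $W$ is acyclic, its assembly map $\alpha$ is split injective, so $\partial$ is onto for $W$. Hence $\rho=\varrho^{(j)}$ on $W$. Corollary \ref{primary} and naturality for $X\to W$ give the same on $X$.
\end{proof}

To compare with invariants defined on manifolds, we use the following facts from \cite[Section 18]{Ra}.
\begin{itemize}
\item A degree one normal map $f\colon N\to M$ has a normal invariant $[f]\in H_n(M;\bL)$, whose assembly is the surgery obstruction. For $g\colon M\to X$, the class $g_*[f]$ is invariant under normal bordism over $X$.
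\item A homotopy equivalence $f\colon N\to M$ has a structure invariant $s(f)\in\Sg^h_{n+1}(M)$. Suppose that $F$ is a degree one normal map of cobordisms over $X$, from $(f_0,g_0)$ to $(f_1,g_1)$, where $f_0$ and $f_1$ are homotopy equivalences. Its surgery obstruction $\sigma(F)\in L^h_{n+1}(\ZZ\pi_1X)$ satisfies
\[
\partial\sigma(F)=g_{1*}s(f_1)-g_{0*}s(f_0).
\]
\end{itemize}
Recall also that the bordism group of degree one normal maps over $X$ is $\Omega_n^{STOP}(X\times G/TOP)$.

\begin{proposition}\label{compare}
Let $n\geq5$. Below, $f\colon N\to M$ is a degree one normal map of closed oriented $n$-manifolds, and $g\colon M\to X$ is a map to a connected finite complex.
\begin{enumerate}
\item[(a)] Let $\beta(f,g)\in K_n(X)$ be a normal bordism invariant, natural in $X$. Suppose that $\mu\beta(f,g)$ is the signature of the surgery obstruction over $\pi_1X$. Then $\beta(f,g)=\beta^{(0)}(g_*[f])$.
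\item[(b)] Let $\varrho(f,g)\in K_{n+1}(D^*(\widetilde X)^{\pi_1X})$ be defined for homotopy equivalences $f$, and natural for $\pi_1$-injective maps $X\to Y$. Suppose that for all $F$ as above
\begin{equation}\label{aps}
\varrho(f_1,g_1)-\varrho(f_0,g_0)=i_*\Ind_{\pi_1X}(\sigma(F)).
\end{equation}
Then $\varrho(f,g)=\varrho^{(0)}(g_*s(f))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $t$ is a homology isomorphism, $(f,g)$ is normally bordant to a normal map whose reference map factors through $T$. Over $T$ the two classes have the same image under $\mu_T$, which is injective.

(b) The rule $(f,g)\mapsto\varrho^{(0)}(g_*s(f))$ satisfies the hypotheses, by \eqref{squares}. So it suffices to show that they determine $\varrho$.

Let $\iota\colon X\to W$ be the inclusion and $c\colon M\to W$ the constant map. As $W$ is acyclic, the projection
\[
\Omega_n^{STOP}(W\times G/TOP)\to\Omega_n^{STOP}(G/TOP)
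\]
is bijective. So there is a normal bordism $F$ over $W$ from $(f,c)$ to $(f,\iota g)$. The analytic structure group of a point is zero, so $\varrho(f,c)=0$ by naturality. Thus
\[
\iota_*\varrho(f,g)=i_*\Ind_\Pi(\sigma(F)),
\]
and $\iota_*$ is injective by Corollary \ref{primary}.
\end{proof}

The maps $\beta$ and $\varrho$ of \eqref{old} have these properties. They are constructed in \cite[Sections 4--6]{WXY} over an arbitrary control space, and \eqref{aps} is the commutativity of the first square. The control spaces there are closed manifolds. This is no restriction, since a finite complex is a retract of the double of a regular neighbourhood with the same fundamental group. We conclude that
\begin{equation}\label{ident}
\beta=\beta^{(0)},\qquad\varrho=\varrho^{(0)}.
\end{equation}
For the relations among the definitions in \cite{HR,PS,Z,WXY}, see \cite{WXY,LXY}.

\section{Mapping surgery to analysis}

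We can now state and prove the main result. We write $\mathcal S^s(M)$ and $\mathcal S^h(M)$ for the simple and the $h$-cobordism topological structure groups.

\begin{theorem}\label{main}
Let $M$ be a closed connected oriented topological manifold of dimension $n\geq5$, with fundamental group $\Gamma$. Take $(\epsilon,j)=(s,2)$ with $n$ arbitrary, or $(\epsilon,j)=(h,1)$ with $n$ odd. Then there is a commutative diagram of abelian groups with exact rows
\[
\xymatrix{
L^\epsilon_{n+1}(\ZZ\Gamma)\ar[r]\ar[d]^{\Ind_\Gamma^{(j)}}&\mathcal S^\epsilon(M)\ar[r]\ar[d]^{\varrho^{(j)}}&\mathcal N(M)\ar[r]\ar[d]^{\beta^{(j-1)}}&L^\epsilon_n(\ZZ\Gamma)\ar[d]^{\Ind_\Gamma^{(j-1)}}\\
K_{n+1}(C^*_r\Gamma)\ar[r]&K_{n+1}(D^*(\widetilde M)^\Gamma)\ar[r]&K_n(M)\ar[r]&K_n(C^*_r\Gamma)}
\]
whose vertical arrows, multiplied by $2$, are those of \eqref{old}. For $n$ odd, the last two arrows are exactly $\beta$ and $\Ind_\Gamma$.

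Moreover, $\varrho^{(2)}$ factors through a homomorphism $\varrho_\RR$ from $\mathcal S^s(M)$ to
\[
KO_1,\qquad KO_2,\qquad KO_3/\eta KO_2,\qquad\ker(\eta\colon KO_0\to KO_1),
\]
for $n\equiv0,1,2,3\pmod4$ respectively. Here $KO_*$ denotes the K-theory of the real algebra $D^*_\RR(\widetilde M)^\Gamma$.
\end{theorem}

\begin{proof}
By \cite[Theorem 18.5]{Ra} and its simple version, the top row with its group structures is the analogue of \eqref{alg} with $\bL_{\geq1}$ in place of $\bL$. It therefore maps to \eqref{alg}, by the identity on the L-groups. We compose this map with the homomorphisms of the previous sections. The three squares commute by the three identities \eqref{squares}.

It remains to identify the arrows, using \eqref{step}, \eqref{step2} and \eqref{ident}.
\begin{itemize}
\item In degree $n+1$, passing from level $2$ to level $0$ is multiplication by $k_{n-1}k_n=2$. Passing from level $1$ to level $0$ is multiplication by $k_n$, which is $2$ for $n$ odd. Hence $2\,\Ind_\Gamma^{(j)}=\Ind_\Gamma$ and $2\varrho^{(j)}=\varrho$.
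\item In degree $n$, passing from level $1$ to level $0$ is multiplication by $k_{n-1}$. For $n$ odd this gives $\beta^{(j-1)}=\beta$ and $\Ind_\Gamma^{(j-1)}=\Ind_\Gamma$. For $n$ even it gives $2\beta^{(1)}=\beta$ and $2\,\Ind^{(1)}_\Gamma=\Ind_\Gamma$.
\end{itemize}
Finally, $\varrho^{(2)}$ is $\varrho_\RR$ followed by complexification and $\theta^2$. By Theorem \ref{lns}(a), the target of $\varrho_\RR$ is $L_{n-1}$ of the double suspension of $D^*_\RR(\widetilde M)^\Gamma$. Part (d) of that theorem gives the listed groups.
\end{proof}

\begin{remark}
Composing with the classifying map $M\to B\Gamma$ gives the same statement for the universal Higson--Roe sequence. The proof also shows that $\varrho^{(1)}=\varrho$ for $n$ even, so in that case we gain nothing on $\mathcal S^h(M)$. For $n$ odd, $\varrho^{(1)}$ and the refined class of \cite{WXY} have the same double; we do not claim that they are equal.
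\end{remark}

\section{Examples and applications}

\subsection{The factor $2$ is optimal}

\begin{proposition}\label{sharp}
For every $n\geq5$ there is an $n$-manifold $M$ with a structure whose class $\varrho$ is not divisible by $4$ in $K_{n+1}(D^*(\widetilde M)^\Gamma)$. The structure lies in $\mathcal S^h(M)$ for $n$ odd, and in $\mathcal S^s(M)$ for $n$ even.
\end{proposition}

\begin{proof}
Let $C=\langle g\rangle$ be cyclic of order $5$, and put $a=g+g^{-1}$. Then $1-a$ is a unit of $\ZZ C$, with inverse $1-g^2-g^{-2}$. Consider
\[
\psi_+=\begin{pmatrix}1-g&1\\0&-g-g^2\end{pmatrix},\qquad
\psi_-=\begin{pmatrix}g^3&1\\0&g^3\end{pmatrix}.
\]
A direct computation gives $\det(\psi_\pm\pm\psi_\pm^*)=\pm(1-a)$. So these quadratic forms define an element $x\in L^h_m(\ZZ C)$ for each even $m$.

Under a character $\chi$ of $C$, the hermitian matrices $\psi_++\psi_+^*$ and $i(\psi_--\psi_-^*)$ have determinant $1-\chi(a)$. This is negative for the trivial character and positive for the other four. Hence
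\[
\Ind_C(x)=(0,\pm2,\pm2,\pm2,\pm2)\in K_0(\CC C)=\ZZ^5.
\]

For $n$ odd, let $M$ be a lens space with fundamental group $C$, and let $y=x\in L^h_{n+1}(\ZZ C)$. For $n$ even, let $M$ be the product of such a lens space of dimension $n-1$ with $S^1$. In this case let $y=x\times S^1$, which lies in $L^s_{n+1}(\ZZ[C\times\ZZ])$ by \cite{Sh}.

In both cases $K_{n+1}(C^*_r\Gamma)=\ZZ^5$, and the image of $\mu$ is generated by $(1,1,1,1,1)$. By Remark \ref{signs}, $\Ind_\Gamma(y)=(0,\pm2,\pm2,\pm2,\pm2)$. Moreover $K_n(M)$ has no $2$-torsion.

Suppose that $\varrho(\partial y)=i_*\Ind_\Gamma(y)$ equals $4z$. Then $4\delta z=0$, so $\delta z=0$ and $z=i_*w$ for some $w$. Thus $\Ind_\Gamma(y)-4w$ is a multiple of $(1,1,1,1,1)$. This is impossible, because its first two coordinates differ modulo $4$.
\end{proof}

\subsection{Structures detected only by the new classes}

If $M$ is simply connected, then $\delta\colon K_{n+1}(D^*(M))\to K_n(M)$ is injective. The rho classes of \cite{HR,PS,Z,WXY} are lifts of $\beta(f)$ or of $2\beta(f)$, so they all vanish when $\beta(f)=0$.

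\begin{proposition}\label{new}
For $n=6$ and for every $n\geq10$, there is a homotopy equivalence $f\colon N\to M$ of closed simply connected $n$-manifolds with $\beta(f)=0$ and $\varrho_\RR(f)\neq0$. For $n$ even, already $\varrho^{(2)}(f)\neq0$.
\end{proposition}

\begin{proof}
Choose $d\in\{2,3,4,5\}$ with $d\equiv n\pmod4$, so that $n\geq2d+2$. Put $q=2^{3+\lfloor d/2\rfloor}$ and $Y=S^d\cup_qe^{d+1}$. Let $M$ be the boundary of a regular neighbourhood of $Y$ in $\RR^{n+1}$. By general position the map $M\to Y$ is $(d+1)$-connected. So $M$ is simply connected and $Y$ is a homotopy retract of $M$.

Let $x$ generate
\[
\Sg^s_{n+1}(S^d)\cong\widetilde H_n(S^d;\bL)=L_{n-d}(\ZZ)=\ZZ .
\]
Since $n>d$, it comes from the theory with coefficients $\bL_{\geq1}$. Its image under $S^d\to Y\to M$ is therefore represented by a homotopy equivalence $f$. By naturality it suffices to compute the invariants of the image of $x$ in $Y$.

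We first compute $\beta\nu(x)$. The class $\nu(x)$ is the image of $E_8\times[T^d]\in H_n(T^d;\bL)$ under a degree one map from the torus $T^d$ to $S^d$. The signature of the torus is the index of its signature operator \cite[Part II]{HR}, and $\mu$ is injective for the torus. By \eqref{squares} and Remark \ref{signs}, $\beta(E_8\times[T^d])$ is then $\pm8$ times the class of that operator. On a flat torus this operator is the sum of $2^{\lfloor d/2\rfloor}$ copies of the spin Dirac operator. Hence
\[
\beta\nu(x)=\pm q\in\widetilde K_n(S^d)=\ZZ .
\]
Its image in $\widetilde K_n(Y)=\ZZ/q$ is zero.

If $n$ is even, then $\delta\varrho^{(2)}(x)=\beta^{(1)}\nu(x)=\pm q/2$. This is nonzero in $\ZZ/q$, and we are done.

If $n$ is odd, then $\varrho^{(2)}(x)=\pm q$ in $K_{n+1}(D^*(S^d))=\ZZ$. For simply connected $X$ we have $\bD_\RR(X)\simeq\Sigma X\wedge KO$. By $4$-periodicity, the complexification map on $\pi_{n+1}\Phi_2\bD_\RR(S^d)$ is thus
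\[
\pi_0\Phi_{1-d}KO\to\pi_0\Phi_{1-d}KU .
\]
We claim that this is multiplication by $\pm2$ on $\ZZ$. For $d=3$ we have $KO_{\geq-2}=ko$, so the map is the isomorphism $L_0(\RR)\to L_0(\CC)$ followed by $\pi_0\Phi_0KU\to\pi_0\Phi_{-2}KU$. Lemma \ref{theta} then gives the claim. For $d=5$ we have $\Sigma^4KO=K(\mathbb H)$, and the map is $L_0(\mathbb H)\to L_0(M_2(\CC))$, which is also multiplication by $2$. Therefore $\varrho_\RR(x)=\pm q/2$.

Finally, $\bD_\RR(Y)$ is the cofibre of $q$ on $\bD_\RR(S^d)$, and $\pi_1\bD_\RR(S^d)=\pi_{-d}KO=0$. Hence $\Phi_2\bD_\RR(Y)$ is the cofibre of $q$ on $\Phi_2\bD_\RR(S^d)$. So $\ZZ/q$ injects into $\pi_{n+1}\Phi_2\bD_\RR(Y)$, and the image of $\varrho_\RR(x)$ is nonzero.
\end{proof}

\subsection{Inverting $2$}

Land and Nikolaus compared the assembly maps in K- and L-theory away from $2$. Theorem \ref{spectra} transfers their comparison to the rho class. Decorations play no role here.

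\begin{corollary}
Let $X$ be a connected finite complex with fundamental group $\Gamma$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\varrho_\RR\colon\Sg_m(X)\half\to KO_m(D^*_\RR(\widetilde X)^\Gamma)\half$ is bijective for all $m$;
\item[(b)] $L_m(\ZZ\Gamma)\half\to L_m(C^*_r(\Gamma;\RR))\half$ is bijective for all $m$.
\end{enumerate}
They hold if $\Gamma$ satisfies the Baum--Connes conjecture and the L-theoretic Farrell--Jones conjecture, for instance if $\Gamma$ is hyperbolic \cite{MY,BL}. When they hold, the kernel of $\varrho$ on $\mathcal S^h(M)$ is a $2$-primary torsion group for every $M$ as in Theorem \ref{main} with fundamental group $\Gamma$.
\end{corollary}

\begin{proof}
By \cite[Theorem D]{LN}, after inverting $2$ the real Baum--Connes map of a countable group $H$ is isomorphic to the Farrell--Jones map followed by $L_*(\ZZ H)\to L_*(C^*_r(H;\RR))$. The Baum--Connes map used there agrees with the analytic one \cite{Kr}, and the complex conjecture implies the real one \cite{Sc}. This shows that the two conjectures for $\Gamma$ imply (b). Applied to $G=\pi_1T$, it shows that
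\[
H_*(T;\bL)\half\to L_*(C^*_r(G;\RR))\half
\]
is bijective.

The map $\lambda_0$ is defined on the whole of $\bL^h(\ZZ\Gamma)$. So for $j=0$ the proof of Theorem \ref{spectra} applies to the unreduced spectra, and gives the same $R_0$. After inverting $2$ we obtain a map of cofibre sequences. Its first component is an equivalence, by the previous paragraph. Its second component is the map in (b) and its third is the map in (a). This proves the equivalence.

For the last assertion, $\mathcal S^h(M)\to\Sg^h_{n+1}(M)$ is injective because $H_{n+1}(M;\bL_{<1})=0$, and complexification is split injective after inverting $2$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BL} A. Bartels and W. L\"uck. The Borel conjecture for hyperbolic and CAT(0)-groups. \emph{Ann. of Math.} 175 (2012), 631--689.

\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller. The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16 (1980), 1--47.

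\bibitem{Bl} J. Block. Some remarks concerning the Baum--Connes conjecture. \emph{Comm. Pure Appl. Math.} 50 (1997), 813--820.

\bibitem{CDH} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle. Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity. arXiv:2009.07224.

\bibitem{CW} S. Chang and S. Weinberger. On invariants of Hirzebruch and Cheeger--Gromov. \emph{Geom. Topol.} 7 (2003), 311--319.

\bibitem{FG} P. Fima and E. Germain. The KK-theory of amalgamated free products. \emph{Adv. Math.} 369 (2020); arXiv:1510.02418.

\bibitem{HK} N. Higson and G. Kasparov. E-theory and KK-theory for groups which act properly and isometrically on Hilbert space. \emph{Invent. Math.} 144 (2001), 23--74.

\bibitem{HRbook} N. Higson and J. Roe. \emph{Analytic K-homology}. Oxford University Press, 2000.

\bibitem{HR} N. Higson and J. Roe. Mapping surgery to analysis I, II, III. \emph{K-Theory} 33 (2005), 277--299, 301--324, 325--346.

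\bibitem{JL} B. Jiang and H. Liu. Additivity of higher rho invariant for the topological structure group from a differential point of view. \emph{J. Noncommut. Geom.} 14 (2020), 441--486.

\bibitem{KT} D. Kan and W. Thurston. Every connected space has the homology of a $K(\pi,1)$. \emph{Topology} 15 (1976), 253--258.

\bibitem{Kr} J. Kranz. An identification of the Baum--Connes and Davis--L\"uck assembly maps. \emph{M\"unster J. Math.} 14 (2021), 509--536.

\bibitem{LN} M. Land and T. Nikolaus. On the relation between K- and L-theory of C*-algebras. \emph{Math. Ann.} 371 (2018), 517--563.

\bibitem{LNS} M. Land, T. Nikolaus and M. Schlichting. L-theory of C*-algebras. \emph{Proc. London Math. Soc.} 127 (2023); arXiv:2208.10556.

\bibitem{Le} I. Leary. A metric Kan--Thurston theorem. \emph{J. Topol.} 6 (2013), 251--284.

\bibitem{LXY} H. Liu, Z. Xie and G. Yu. Equivalence of different definitions of higher $\rho$ invariants. arXiv:2411.16716.

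\bibitem{MY} I. Mineyev and G. Yu. The Baum--Connes conjecture for hyperbolic groups. \emph{Invent. Math.} 149 (2002), 97--122.

\bibitem{NR} G. Niblo and L. Reeves. Groups acting on CAT(0) cube complexes. \emph{Geom. Topol.} 1 (1997), 1--7.

\bibitem{PS} P. Piazza and T. Schick. The surgery exact sequence, K-theory and the signature operator. \emph{Ann. K-Theory} 1 (2016), 109--154.

\bibitem{Pi} M. Pimsner. KK-groups of crossed products by groups acting on trees. \emph{Invent. Math.} 86 (1986), 603--634.

\bibitem{Ra} A. Ranicki. \emph{Algebraic L-theory and topological manifolds}. Cambridge University Press, 1992.

\bibitem{Roe} J. Roe. Comparing analytic assembly maps. \emph{Q. J. Math.} 53 (2002), 241--248.

\bibitem{RW} J. Rosenberg and S. Weinberger. The signature operator at 2. \emph{Topology} 45 (2006), 47--63.

\bibitem{Sc} T. Schick. Real versus complex K-theory using Kasparov's bivariant KK-theory. \emph{Algebr. Geom. Topol.} 4 (2004), 333--346.

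\bibitem{Sh} J. Shaneson. Wall's surgery obstruction groups for $G\times\ZZ$. \emph{Ann. of Math.} 90 (1969), 296--334.

\bibitem{Wall3} C. T. C. Wall. On the classification of hermitian forms III. Complete semilocal rings. \emph{Invent. Math.} 19 (1973), 59--71.

\bibitem{Wall} C. T. C. Wall. \emph{Surgery on compact manifolds}. Second edition, Amer. Math. Soc., 1999.

\bibitem{WXY} S. Weinberger, Z. Xie and G. Yu. Additivity of higher rho invariants and nonrigidity of topological manifolds. \emph{Comm. Pure Appl. Math.} 74 (2021), 3--113.

\bibitem{WW1} M. Weiss and B. Williams. Automorphisms of manifolds and algebraic K-theory II. \emph{J. Pure Appl. Algebra} 62 (1989), 47--107.

\bibitem{WW2} M. Weiss and B. Williams. Assembly. In \emph{Novikov conjectures, index theorems and rigidity, Vol. 2}, London Math. Soc. Lecture Note Ser. 227, 1995, 332--352.

\bibitem{Z} V. F. Zenobi. Mapping the surgery exact sequence for topological manifolds to analysis. \emph{J. Topol. Anal.} 9 (2017), 329--361; arXiv:1405.6323.

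\end{thebibliography}

\end{document}
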